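# Collective modes of the trapped Bose-Hubbard gas beyond mean field: collapse of the spectrum at the Mott transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the collective-mode frequencies of harmonically trapped lattice bosons near the formation of a Mott plateau in the trap center. The bounds hold for the full many-body dynamics in a wide trap, at fixed and sufficiently large $U/J$. In one dimension all low dipole and breathing frequencies vanish on both sides of the transition, at least as fast as $1/\ln(1/|\delta|)$, where $\delta$ is the distance of the chemical potential from its critical value. The prefactors are explicit and contain only the effective mass of a hole. In two and three dimensions arbitrarily many breathing modes fall below a fixed frequency. The Gutzwiller picture, in which only the one-dimensional dipole mode vanishes at this transition, is therefore incomplete.

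## I. Introduction

Repulsive bosons in an optical lattice become a Mott insulator at integer filling [1,2]. In a trap the insulator appears first in a small region, so most global observables register the transition weakly. Collective oscillations are more promising, because they require particle transport through that region.

Snoek [3] studied them by solving the dynamical Gutzwiller equations numerically. When the particle number is raised at fixed $U/J$, that calculation gives the following picture of the onset of a central plateau.

- In one dimension the dipole frequency vanishes. The breathing frequency has a nonzero minimum, and both frequencies are high once the plateau exists.
- In two and three dimensions there is no sharp signal.

These features were expected to survive quantum fluctuations.

Results beyond mean field are of three kinds. Small chains have been treated numerically [4]. The hard-core chain reduces to free fermions, whose slowing down is that of a pendulum near its separatrix [5,6]. For one-dimensional fermions, a numerical solution of Luttinger-liquid hydrodynamics shows that both the dipole and the breathing mode soften [7]. We know of no proof of softening for bosons at finite $U$, where the model is not integrable.

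In this article we give such a proof. Let $m_*$ be the mass of a hole in the insulator, $V_0$ the trap constant and $\omega_*=\sqrt{2V_0/m_*}$. With the operational definition of frequency in Sec. II, we show that in one dimension

$$
\omega\le [q+o(1)]\,\frac{\pi\omega_*}{\ln(1/|\delta|)} . \tag{1}
$$

Before the plateau forms, $q=1,3,5,\dots$ for dipole modes and $q=2,4,6,\dots$ for breathing modes. After it forms, $q=0,2,4,\dots$ for dipole modes and $q=2,4,6,\dots$ for breathing modes. In dimension $d=2,3$, the number of breathing modes below any frequency larger than $(d/\sqrt8)\,\omega_*$ grows without bound as $\delta\to0$.

The method is a real-time version of the sum-rule bound on collective frequencies [8], based on a phase twist of the kind used by Bloch and Leggett [9]. An ordinary twist is insufficient, since virtual hopping gives it a finite energy cost even in the insulator. We therefore dress the twist with the quasi-adiabatic flow of Refs. [10,11].

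Section II defines the model and Sec. III develops the method. The results are stated and proved in Sec. IV, and Sec. V concludes.

## II. Model

We set $\hbar$, the lattice constant and the hopping $J$ equal to one, and write $V_0=L^{-2}$. The Hamiltonian is

$$
H=H_{\rm BH}+\sum_x |x/L|^2n_x,\qquad
H_{\rm BH}=-\sum_{\langle xy\rangle}(b_x^\dagger b_y+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1).
$$

We consider the Mott lobe of filling $n_0\ge1$. As in Ref. [3], occupations are restricted to $n_x\le n_c$, and any fixed $n_c\ge n_0$ is allowed. Throughout, $U\ge U_0(d,n_0,n_c)$ is fixed. The lattice is a torus of side $\ell\propto L$, wide enough for the cloud to be surrounded by an empty region. We write $\xi=x/L$ and $r=|\xi|$.

Let $p(\mu)=-\lim\ell^{-d}\min{\rm spec}(H_{\rm BH}-\mu N)$ be the homogeneous pressure and $n(\mu)=p'(\mu)$ the density. The particle number obeys $N/L^d\to\nu$, and $\mu$ is defined by

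$$\nu=\int n(\mu-r^2)\,d^d\xi .$$

With $\mu_c$ the lower edge of the lobe, we put $\delta=\mu_c-\mu$, so the plateau exists for $\delta<0$. The local distance from the edge is $\Delta=\delta+r^2$, and the hole density is $\rho(\Delta)=n_0-n(\mu_c-\Delta)$.

A *profile* is a smooth function $f(\xi)$ that vanishes near $\xi=0$. Put $F=\sum_xf(x/L)n_x$. We prepare the $N$-particle ground state of $H-\lambda F$, evolve it with $H$, and record

$$
R_f(t)=\frac{\langle F\rangle_t-\langle F\rangle_{\rm eq}}{\langle F\rangle_{t=0}-\langle F\rangle_{\rm eq}}, \tag{2}
$$

where "eq" denotes the ground state of $H$. We say that $f$ has *frequency at most* $\omega=\Omega/L$ if

$$
\liminf_{\lambda\to0}\ \liminf_{L\to\infty}R_f(L\tau)\ge\cos\Omega\tau\qquad(0\le\Omega\tau\le\pi). \tag{3}
$$

This definition does not assume that sharp modes exist. If they do, $R_f$ is an average of cosines weighted by the squared overlaps of $f$ with the modes. A $j$-dimensional space of profiles obeying (3) then forces at least $j$ modes with frequency at most $\omega$. Otherwise some $f$ in the space would be orthogonal to all such modes and would violate (3) at small $\tau$.

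## III. Method

Constants $c,C>0$ are independent of $L$ and $U$. Inequalities between extensive operators are understood up to terms of norm $o(\ell^d)$. An operator is *quasi-local of size* $\theta$ if, for every $m$, it can be approximated within distance $z$ of a site with error $C_m\theta(1+z)^{-m}$.

### A. Dressed holes

Let $a_x^\dagger=|n_0-1\rangle\langle n_0|$ create a hole, and put $h_x=a_x^\dagger a_x$ and $N_h=\sum h_x$. A site with $n_x\notin\{n_0-1,n_0\}$ is a *defect*, and $N_{\rm def}$ counts defects. We also use

$$
Q=\sum_x(n_0-n_x)=N_h+O(N_{\rm def}),
$$

$$
H_0=\frac U2\sum_x(n_x-n_0)(n_x-n_0+1)\ge UN_{\rm def}.
$$

The *low states* of a set $B$ are its Mott product state and its defect-free states with one hole.

**Lemma 1.** There is a unitary $W$, commuting with $N$ and the lattice symmetries, such that $W^\dagger(H_{\rm BH}-\mu N)W$ equals, up to a constant,

$$
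K_\Delta=H_0+\sum_{y,z}\gamma(y-z)a_y^\dagger a_z-[\epsilon(0)+\Delta]Q+\sum_BZ_B+\sum_bZ'_b . \tag{4}
$$

Here $\epsilon(k)=\sum_y\gamma(y)e^{ik\cdot y}$ and $\Delta=(n_0-1)U-\epsilon(0)-\mu$. For every $m$:

- $\gamma$ is real and even, and $\gamma(y)=-n_0\delta_{|y|,1}+O(U^{-1}(1+|y|)^{-m})$.
- $Z_B$ acts on a cube $B$, annihilates its low states, and has norm $O(U^{-1}|B|^{-m})$.
- $Z'_b$ acts on a bond $b$, annihilates its defect-free states, and has norm $O(1)$.

All terms are Hermitian and conserve $N$.

*Proof.* Let $\mathcal T=\sum_b\mathcal T_b$ be the hopping and $H(s)=H_0+s\mathcal T$ for $0\le s\le1$.

We use Theorem 1 of Ref. [12]. It concerns on-site Hamiltonians with unique ground state and gap at least one, perturbed by finite-range terms of norm at most $\theta<c_1$. In every finite volume, each excitation energy lies within $c_2\theta E$ of some unperturbed excitation energy $E$. The torus is covered by folding it into a box, which doubles the range.

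Apply this to $H_0+UQ/2=\frac U2\sum(n_x-n_0)^2$. Its levels are $0,U,\dots$ for $Q=0$ and $U/2,3U/2,\dots$ for $Q=1$. By continuity in $s$, the levels that emerge from the low states stay more than $U/2$ below the other levels of their sector.

Choose a real, even, rapidly decaying $w(t)$ with $\hat w(0)=1$ and $\hat w(E)=0$ for $|E|\ge U/2$. Put

$$\mathcal F_s(A)=\int w(t)e^{iH(s)t}Ae^{-iH(s)t}dt .$$

The spectral flow [10,11] solves $W'=i\Gamma W$ with $W(0)=1$. In the eigenbasis of $H(s)$,

$$\Gamma_{\alpha\beta}=i\,\frac{1-\hat w(E_\alpha-E_\beta)}{E_\alpha-E_\beta}\,\mathcal T_{\alpha\beta}.$$

Therefore

$$
\frac d{ds}W^\dagger H(s)W=\sum_bW^\dagger\mathcal F_s(\mathcal T_b)W .
$$

Each term on the right commutes with the two isolated spectral projectors of $W^\dagger H(s)W$. These projectors are thus independent of $s$, and they project on the low states. Integration gives

$$W^\dagger H(1)W=H_0+\sum_b[\mathcal F_0(\mathcal T_b)+\Phi_b],$$

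where each $\Phi_b$ commutes with $N$ and with the low projector.

The Lieb-Robinson bounds for $H(s)$ and for the flow (Ref. [11], Sec. 4) show, with Duhamel's formula, that $\Phi_b$ and the terms of $\Gamma$ are quasi-local of size $1/U$. They also give convergence as $\ell\to\infty$. The operator $\mathcal F_0(\mathcal T_b)$ is the part of $\mathcal T_b$ that commutes with $H_0$. It equals $-n_0(a_y^\dagger a_z+{\rm h.c.})+Z_b'$.

Now take the partial expectation of $\Phi_b$ in the Mott product state outside a cube $B$. The result conserves particle number and commutes with the low projector of $B$. Differences between successive cubes express $\Phi_b$ as a rapidly convergent sum of such operators. Subtract from each its Mott eigenvalue, and then the bilinear in $a^\dagger,a$ that reproduces its one-hole block. What remains is $Z_B$. The bilinears add up to $\gamma$, which inherits the lattice symmetries. ∎

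Terms on cubes of side larger than $\ell/2$ have total norm smaller than any power of $1/\ell$, and we drop them. By (4), $\epsilon(k)$ is the exact dispersion of one hole. Its mass satisfies

$$1/m_*=\partial_{k_1}^2\epsilon(0)=2n_0+O(1/U).$$

Let $G=\sum g(x/L)n_x$ with $g$ Lipschitz. Each local term of $\Gamma$ conserves particle number, so its commutator with $G$ involves only differences of $g$. Hence

$$
W^\dagger GW-G\ \text{ is a sum of number-conserving quasi-local terms of size }1/L. \tag{5}
$$

### B. Equation of state and stiffness

For a vector $e$, replace each local term $A$ of (4) by $-[X,[X,A]]$, where $X=\sum_y(e\cdot y)n_y$ runs over the support of $A$. Call the resulting sum $\sum_xD_x(e)$. It measures the energy cost of a dressed twist.

**Lemma 2.** Let $|\Delta|\le1$ and $P(\Delta)=-\lim\ell^{-d}\min{\rm spec}\,K_\Delta$, so that $P'=\rho$.

(a) $\rho=0$ for $\Delta<0$, and $c\Delta\le\rho\le C\Delta^{1/2}$ for small $\Delta>0$. In particular $\mu_c=(n_0-1)U-\epsilon(0)$.

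(b) In one dimension, $\rho=\pi^{-1}\sqrt{2m_*\Delta}\,[1+o(1)]$ as $\Delta\downarrow0$.

(c) The stiffness obeys

$$
\sum_xD_x(e)\le|e|^2\left[\left(m_*^{-1}+C\Delta\right)Q+C\left(K_\Delta+\ell^dP(\Delta)\right)\right]. \tag{6}
$$

Part (b) is the dilute-gas law expected from Ref. [1].

*Proof.* Put $S_{yz}=(a_y-a_z)^\dagger(a_y-a_z)$. Let $T$ be its sum over all bonds, and $T_B$ its sum over the bonds of a cube $B$.

Keep only the bonds of a path through all sites of $B$. On defect-free states, a Jordan-Wigner transformation gives free fermions with levels $2-2\cos(\pi i/|B|)$, $i=0,\dots,|B|-1$. The lowest level is zero and the next is at least $4|B|^{-2}$. Thus

$$
T_B\ge4|B|^{-2}(N_{h,B}-1)_+ . \tag{7}
$$

A fixed pattern of defects only restricts the holes to avoid certain sites, so (7) also holds with defects. The same levels show that any Hermitian $A$ on $B$ annihilating the Mott state and the uniform one-hole state obeys

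$$
\pm A\le\|A\|\left(|B|^2T_B+N_{{\rm def},B}\right). \tag{8}
$$

The hopping term in (4) equals $\epsilon(0)N_h-\frac12\sum_{y\ne z}\gamma(y-z)S_{yz}$. Applying (8) to $Z_B$ and to the $O(1/U)$ part of this sum yields

$$
\pm\left(K_\Delta-H_0-n_0T+\Delta N_h\right)\le CT/U+CN_{\rm def}.
$$

For large $U$ it follows that

$$
K_\Delta\ge\tfrac12T+\tfrac U2N_{\rm def}-\Delta N_h . \tag{9}
$$

(a) For $\Delta\le0$, Eq. (9) gives $P=0$. For $\Delta>0$, tile the torus with cubes of volume $|B|\asymp\Delta^{-1/2}$ such that $2|B|^{-2}\ge\Delta$. By (7), each cube contributes at least $-\Delta$ to (9), so $P\le C\Delta^{3/2}$.

The product state of $\sqrt{1-\alpha^2}|n_0\rangle+\alpha|n_0-1\rangle$ has $\langle S_{yz}\rangle=2\alpha^4$. Its energy per site is at most $C\alpha^4-\Delta\alpha^2$, so $P\ge c\Delta^2$. Convexity gives the bounds on $\rho$.

(b) Replace $a_y^\dagger a_z$ in (4) by the Jordan-Wigner bilinear $\psi_y^\dagger\psi_z$. The difference vanishes for neighbors and annihilates low states, so it can be absorbed in the $Z_B$. Every state of $B$ orthogonal to the low states contains a defect or two holes. Hence

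$$
\pm\Big(K_\Delta-H_0-\sum_k[\epsilon(k)-\epsilon(0)-\Delta]\psi_k^\dagger\psi_k\Big)
\le\frac CU\sum_y\sum_{z\ge1}\frac{h_yh_{y+z}}{z^4}+CN_{\rm def}. \tag{10}
$$

Split $\psi_{y+z}-\psi_y=u_<+u_>$ at momentum $k_0$. Then $\psi_{y+z}\psi_y=u_<\psi_y-\psi_yu_>$ and $\|u_<\|^2\le z^2k_0^3$. Consequently

$$
\sum_yh_yh_{y+z}\le2z^2\Big(k_0^3N_h+\sum_{|k|>k_0}k^2\psi_k^\dagger\psi_k\Big). \tag{11}
$$

As before, this remains true with defects.

Choose $k_0=\Delta^{2/5}$. For large $U$ we have $\epsilon(k)-\epsilon(0)\ge k^2/3$. In the lower bound on $K_\Delta$ from (10) and (11), the modes above $k_0$ therefore have positive energy. Those below $k_0$ are shifted by $O(\Delta^{6/5})$, and $H_0$ absorbs the defect term. The defect-free Fermi sea with $k_F=\sqrt{2m_*\Delta}<k_0$ gives a matching upper bound. Thus

$$P=\frac{2}{3\pi}\sqrt{2m_*}\,\Delta^{3/2}\,[1+O(\Delta^{1/5})],$$

and convexity gives (b).

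(c) The double commutator multiplies $\gamma(y)$ by $-(e\cdot y)^2$, and $-\sum_y(e\cdot y)^2\gamma(y)=|e|^2/m_*$. It preserves the annihilation properties of $Z_B$ and $Z'_b$. So (8) gives

$$\sum_xD_x(e)\le|e|^2\left[N_h/m_*+C(T+N_{\rm def})\right].$$

By (9), $T+N_{\rm def}\le C(K_\Delta+\Delta Q)$. Using $N_h=Q+O(N_{\rm def})$ and $P\ge0$, we obtain (6). ∎

Each local term of $\sum_x D_x(e)$ also conserves $N$ and annihilates the empty state. This gives a second bound, useful outside the cloud:

$$
\sum_xD_x(e)\le C|e|^2N. \tag{12}
$$

### C. Linear response

Homogeneous inequalities carry over to the trap. Let $A_x(\theta)$ be translates of a quasi-local operator, continuous in a parameter $\theta$ from a compact set. If $\sum_xA_x(\theta)\ge0$ for each $\theta$, then for piecewise continuous $\theta(\xi)$,

$$
\sum_xA_x(\theta(x/L))\ge-o(L^d). \tag{13}
$$

To see this, divide the torus into cubes of side $l$. Given any state and any cube, fill the torus with copies of the reduced state on that cube. The homogeneous inequality shows that the cube contributes at least $-o(l^d)$, because terms crossing its faces are a vanishing fraction. Let $L\to\infty$ and then $l\to\infty$.

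In particular, the ground-state energy of $H-\lambda F$, divided by $L^d$, converges for small $\lambda$ to

$$
E(\lambda)=\max_{\mu'}\Big[\mu'\nu-\int p(\mu'-r^2+\lambda f)\,d^d\xi\Big]. \tag{14}
$$

The lower bound is (13). The upper bound follows from a product of ground states of cubes, with the particle number corrected on $o(L^d)$ sites.

Consider a state whose energy exceeds the ground-state energy of $H$ by $\mathcal EL^d$. Apply (13) with a small additional potential $\pm\lambda'g$, where $g$ is piecewise continuous. Since $p$ is differentiable outside a countable set,

$$
L^{-d}\Big\langle\sum_xg(x/L)n_x\Big\rangle\to\int g\,n(\mu-r^2)\,d^d\xi
\quad\text{as }L\to\infty\text{ and then }\mathcal E\to0. \tag{15}
$$

We next expand (14). Let $d\kappa=n'(\mu-r^2)\,d^d\xi$, understood as a positive measure on $r>0$. Away from the center, substitute $r^2-\lambda f-\mu'$ for $r$. This shows that the contribution to the integral in (14) is smooth in $(\mu',\lambda)$, whatever the regularity of $n$. The contribution from the center does not depend on $\lambda$.

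The increasing function $\nu(\mu)$ is differentiable for almost every $\mu$. At such points,

$$E(\lambda)=E(0)-\lambda y_0-\tfrac12\chi\lambda^2+o(\lambda^2),\qquad y_0=\int f\,n(\mu-r^2)\,d^d\xi,$$

with

$$
\chi=\min_\zeta\Big[\zeta^2\nu'-2\zeta\!\int\! f\,d\kappa+\int\! f^2d\kappa\Big]
\ge\min_\zeta\int_{\mathcal A}(f-\zeta)^2d\kappa . \tag{16}
$$

The inequality holds for every region $\mathcal A$ bounded away from the center, because $\nu'\ge\kappa(\mathcal A\cup{\rm supp}f)$.

### D. Deduction of the mode frequencies

Call a profile *admissible* if $\nabla f$ is supported where $|\Delta|\le1$ or where the lattice is empty ($\mu-r^2<-2d$). Define

$$
M=\int_{|\Delta|\le1}\left(m_*^{-1}+C\Delta\right)\rho(\Delta)\,|\nabla f|^2\,d^d\xi . \tag{17}
$$

**Proposition.** For almost every $\mu$, an admissible profile with $\chi>0$ has frequency at most $\Omega/L$ whenever $\Omega^2>M/\chi$.

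*Proof.* Let $\Psi(t)$ evolve under $H$ with excess energy $\mathcal EL^d$, where $\mathcal E=O(\lambda^2)$. Put $\tilde\Psi=W^\dagger\Psi$ and

$$H'=W^\dagger H_{\rm BH}W+\sum_x|x/L|^2n_x .$$

By (5), $H'-W^\dagger HW$ has norm $O(L^{d-1})$, and its commutator with $F$ has norm $O(L^{d-2})$. Define $y=L^{-d}\langle F\rangle_{\tilde\Psi}-y_0$. By (5), this differs from the undressed quantity by $O(1/L)$. With a dot for $d/d\tau$,

$$\dot y=L^{1-d}\langle i[H',F]\rangle_{\tilde\Psi}+O(1/L).$$

Consider the twisted state $e^{-iaLF}\tilde\Psi$. Each commutator of $LF$ with a local term of $H'$ is bounded uniformly in $L$. By Taylor's formula, the energy of the twisted state per $L^d$ is, as $L\to\infty$,

$$
E(0)+\mathcal E-a\dot y+\frac{a^2}{2L^d}\Big\langle\sum_xD_x(\nabla f(x/L))\Big\rangle_{\tilde\Psi}+O(|a|^3). \tag{18}
$$

We bound the expectation with (6) where $|\Delta|\le1$ and with (12) in the empty region. Elsewhere $\nabla f=0$. In all three regions we may add a multiple of the nonnegative operator $H_{\rm BH}-\mu'N+\ell^dp(\mu')$, with $\mu'=\mu-r^2$. We can therefore give this operator one common coefficient.

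Conjugate these homogeneous inequalities by $W$ and apply (13). The energy terms add up to a constant times $\mathcal EL^d$. By (15), the density terms add up to $[M+o(1)]L^d$. So the $a^2$ term in (18) is at most $a^2[M+o(1)]/2$, where $o(1)$ refers to $\lambda\to0$ and is uniform in time.

The twist does not change $\langle F\rangle$. By (14), the energy (18) is thus at least $E(\lambda')+\lambda'(y_0+y)$ for every small $\lambda'$. Altogether,

$$
\lambda'y-\tfrac12\chi\lambda'^2+a\dot y-\tfrac12Ma^2\le\mathcal E+o(\lambda^2)
\qquad\text{for }\lambda',a=O(\lambda). \tag{19}
$$

Choosing $\lambda',a\in\{0,\pm\lambda\}$ shows that $y$ and $\dot y$ are $O(\lambda)$. Replace $M$ by the larger number $\chi\Omega^2$ and optimize over $\lambda'$ and $a$:

$$
y^2+\dot y^2/\Omega^2\le2\chi\mathcal E+o(\lambda^2).
$$

For the initial state in (2), concavity of $E(\lambda)$ and its expansion give $y(0)=\chi\lambda+o(\lambda)$ and $\mathcal E=\chi\lambda^2/2+o(\lambda^2)$. So $\tilde R=y/y(0)$ satisfies

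$$\tilde R^2+\dot{\tilde R}^2/\Omega^2<\Theta^2$$

for any fixed $\Theta>1$ and small $\lambda$. Hence $\arccos(\tilde R/\Theta)$ changes at a rate of at most $\Omega$. Letting $\Theta\to1$ proves (3). ∎

## IV. Results

The frequency scale is

$$\omega_*=L^{-1}\sqrt{2/m_*}=\sqrt{n_0}\,\omega_{\rm trap}\,[1+O(J/U)],$$

where $\omega_{\rm trap}=2\sqrt{JV_0}$.

### A. One dimension

**Theorem 1.** Let $d=1$, and fix $j\ge1$ and $\eta>0$. For almost every sufficiently small $\delta\neq0$, there are $j$-dimensional spaces of odd and of even profiles whose nonzero members have frequency at most

$$\frac{(q+\eta)\,\pi\omega_*}{\ln(1/|\delta|)},$$

with $q$ as follows.

| | $\delta>0$ (no plateau) | $\delta<0$ (plateau) |
|---|---|---|
| odd (dipole) | $2j-1$ | $2j-2$ |
| even (breathing) | $2j$ | $2j$ |

*Proof.* Put

$$\Lambda=\ln(1/|\delta|),\qquad r_1=\Lambda|\delta|^{1/2},\qquad r_2=1/\Lambda,\qquad S=\ln(r_2/r_1).$$

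Then $S=\frac\Lambda2[1+o(1)]$. On $r_1\le r\le r_2$, Lemma 2(b) gives $\rho=\rho_1r[1+o(1)]$ uniformly, with $\rho_1=\sqrt{2m_*}/\pi$.

Let $u=\ln(r/r_1)/S$. Take a smooth $\varphi(u)$ on $[0,1]$ that is constant near both ends, and extend it by these constants. We use three kinds of profile:

- Even profiles: $f=\varphi(u)-\varphi(0)$.
- Odd profiles for $\delta>0$: $f={\rm sgn}(\xi)\varphi(u)$, with $\varphi(0)=0$.
- Odd profiles for $\delta<0$: the same, with $\varphi(0)$ arbitrary. We bring $f$ smoothly to zero inside the plateau, where $\rho=0$.

Odd profiles are also brought back to zero in the empty region. Neither interpolation contributes to (17), so

$$
M=\frac{2\rho_1}{m_*S}\int_0^1\varphi'^2du\;[1+o(1)]. \tag{20}
$$

In (16) take $\mathcal A=\{r_1\le r\le r_2\}$, on which $d\kappa=d\rho/2r$. For odd profiles the minimum is at $\zeta=0$. For even profiles we absorb $\varphi(0)$ in $\zeta$, and the minimizer lies in the range of $\varphi$. Integration by parts gives

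$$
\int_{r_1}^{r_2}(\varphi-\zeta)^2\frac{d\rho}r
=\int_{r_1}^{r_2}\frac{\rho}{r^2}\Big[(\varphi-\zeta)^2-\frac2S(\varphi-\zeta)\varphi'\Big]dr+O(1).
$$

The right side equals $\rho_1S\int_0^1(\varphi-\zeta)^2du\,[1+o(1)]$. Therefore

$$
\frac{M}{L^2\chi}\le\frac{4\omega_*^2}{\Lambda^2}\,
\frac{\int_0^1\varphi'^2du}{\int_0^1(\varphi-\zeta)^2du}\,[1+o(1)],
$$

uniformly on any fixed finite-dimensional space of $\varphi$. For the three kinds of profile, choose respectively the spans of

$$\{\cos i\pi u\}_{i=1}^j,\qquad\{\sin(i-\tfrac12)\pi u\}_{i=1}^j,\qquad\{\cos i\pi u\}_{i=0}^{j-1}.$$

On these spaces the last quotient is at most $(q\pi/2)^2$. Flattening the functions near the ends changes this bound by an arbitrarily small amount. The Proposition completes the proof. ∎

The entry $q=0$ expresses that the plateau blocks transfer between the two halves of the cloud. The other entries for $\delta<0$ describe oscillations within each half, which soften as well.

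As a check on the constants, consider the hard-core chain, $n_c=n_0=1$. Its semiclassical Fermi surface is the pendulum orbit $-2\cos k+V_0x^2=2-\delta$. Near the separatrix the orbit frequency is $\pi\omega_{\rm trap}/\ln(64/\delta)$ for $\delta>0$. For $\delta<0$ there are two orbits, each of frequency $2\pi\omega_{\rm trap}/\ln(64/|\delta|)$. Their harmonics reproduce the nonzero entries of the table.

The profiles of Theorem 1 are tailored to the slow modes. The slowing down also appears in the standard dipole experiment.

**Corollary.** Prepare the ground state of a trap centered at $x=\lambda L$, and release it in the trap centered at zero. Let $f$ be the odd profile above with $\varphi$ rising from 0 to 1. Then $F$ is the right-left imbalance, smoothed over $r<1/\Lambda$. For all small $\delta\ne0$, in the limit $L\to\infty$ followed by $\lambda\to0$, the ratio (2) obeys

$$
|R_f(t)-1|\le\frac{C\,\omega_*t}{\sqrt{\ln(1/|\delta|)}} .
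$$

*Proof.* By Sec. III C, the initial density is the equilibrium density translated by $\lambda$. Hence $\mathcal E=\nu\lambda^2$ and

$$y(0)=\lambda\int f'\,n(\mu-\xi^2)\,d\xi+o(\lambda).$$

The integral tends to $2n_0$ as $\delta\to0$. Equation (19) with $\lambda'=0$ does not use (16), and it gives $\dot y^2\le2M\nu\lambda^2+o(\lambda^2)$. Finally, $M\le C/\Lambda$ by (20). ∎

### B. Two and three dimensions

**Theorem 2.** Let $d=2$ or $3$, and fix $j\ge1$ and $\eta>0$. For almost every sufficiently small $\delta$, of either sign, there is a $j$-dimensional space of radial profiles whose nonzero members have frequency at most $(d/\sqrt8+\eta)\,\omega_*$.

*Proof.* We adapt the argument that bounds essential spectra by volume growth [13]. First set $\delta=0$ and $\varrho(r)=\rho(r^2)$. Lemma 2(a) gives

$$
\beta:=\liminf_{r\to0}\frac{\ln\varrho(r)}{2\ln r}\in[\tfrac12,1].
$$

Put $s=-\ln r$ and $g(s)=\varrho\,r^{-2\beta}$. Then $\limsup_{s\to\infty}s^{-1}\ln g(s)=0$. Choose $s_i\to\infty$ along which this limit is attained.

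Take $f=r^{-\sigma}\varphi(s)$, with $\sigma=\beta+(d-2)/2$ and $\varphi$ compactly supported. Omitting the common solid angle, and integrating by parts in the second formula,

$$
\int\varrho\,|\nabla f|^2d^d\xi=\int g\,(\sigma\varphi+\varphi')^2ds,\qquad
\int f^2d\kappa=\int g\,(\beta\varphi^2+\varphi\varphi')\,ds. \tag{21}
$$

Start from $\varphi=1/\cosh[\alpha(s-s_i)]$, which obeys $|\varphi'|\le\alpha\varphi$. Because $\varrho$ increases with $r$,

$$\int g\varphi^2ds\ge c\,g(s_i)=e^{-o(s_i)}.$$

Cutting $\varphi$ off smoothly below any fixed $s_0$ changes the integrals by $O(e^{-2\alpha s_i})$, which is negligible in comparison. A cutoff at very large $s$ is also negligible, since $g$ grows subexponentially. For small $\alpha$, the ratio of the two integrals in (21) is therefore arbitrarily close to

$$
\frac{\sigma^2}\beta=\frac{(2\beta+d-2)^2}{4\beta}\le\frac{d^2}4
\qquad(\tfrac12\le\beta\le1,\ d=2,3). \tag{22}
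$$

Since $s_0$ is arbitrary, we can choose $j+1$ such profiles with disjoint supports. We place them so close to the center that $C\Delta$ in (17) is negligible. The bound on the ratio then holds on their span. After integration by parts, both quadratic forms are integrals of $\rho(\delta+r^2)$ against fixed smooth functions. They are continuous in $\delta$, so the bound persists for small $|\delta|$.

The condition $\int f\,d\kappa=0$ leaves a subspace of dimension at least $j$. On it, (16) gives $\chi=\int f^2d\kappa$. Hence $M/\chi$ exceeds $d^2/(4m_*)=L^2\omega_*^2d^2/8$ by an arbitrarily small amount at most, and the Proposition applies. ∎

Equation (22) also explains the role of dimension. For $d=1$ the exact exponent $\beta=\frac12$ makes $\sigma$ vanish, and the frequencies collapse to zero. The Gutzwiller approximation has $\beta=1$, for which the same estimate stops at $\omega_*/\sqrt8$. This is consistent with the nonzero breathing minimum in Ref. [3].

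## V. Conclusions

We have proved that the one-dimensional dipole frequency vanishes at the onset of a central Mott plateau for the full Bose-Hubbard dynamics at finite repulsion. In contrast with the Gutzwiller result [3], the breathing frequency and all fixed overtones vanish too, and they do so from both sides. Bosons thus behave like the fermions of Ref. [7], and Eq. (1) gives an explicit rate.

In two and three dimensions, arbitrarily many breathing modes descend to the threshold $(d/\sqrt8)\,\omega_*$ or below. Hydrodynamics gives a discrete spectrum away from the transition, so this accumulation marks an onset at which Ref. [3] found no sharp signal. A related dip has been found for a continuum condensate that becomes hollow [14].

The results concern the real-time response in the wide-trap limit, with a fixed occupation cutoff and $U$ above a threshold that we have not computed. They are upper bounds on frequencies. The hard-core check suggests that the constants in (1) are sharp, but we have not proved matching lower bounds at finite $U$. We have also not treated the dipole mode for $d\ge2$ or a Mott shell that forms through the tip of the lobe.
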